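\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Profit Bound\\ for a Multimarket Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multimarket Cournot competition, a firm can be hurt by an increase in
demand. Harks and von Falkenhausen proved that with $n$ firms, affine prices
and convex costs, the loss is at most a fraction $(n-1)^2/(4n^2)$ of the
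firm's profit, and hence below $25\%$. We give a self-contained proof of
this theorem, in its full generality, in about one page. The main step is to
put the changes of all prices and of all marginal costs on a single list and
to observe that the smallest entry is nonnegative. The bound then follows
from one estimate that is the same for every market. Uniqueness of the
equilibrium comes out as a by-product.
\end{abstract}

\section{Introduction}

When a single decision maker is offered a higher payoff for each of its
actions, its optimal payoff can only go up. In a strategic game this
conclusion fails, because the other players adjust their behavior. A
quantitative form of comparative statics asks how badly it can fail within a
given class of games.

\paragraph{The Multimarket Paradox.}
A classical example is due to \citet*{Bulow85}. A firm with increasing
marginal cost is the only seller on one market and faces a rival on another.
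If the price on the first market goes up, the firm moves output there, and
the rival expands on the second market. This expansion may cost the firm more
than the higher price brings in. \citet{HF16} determined the worst case for
affine prices and convex costs. With $n$ firms, no combination of positive
price shocks takes away more than a fraction $(n-1)^2/(4n^2)$ of any firm's
profit, and this constant is best possible.

Their proof uses four lemmas. A counting argument over a set of markets gives
uniqueness of the equilibrium, and a variant of it shows that no price falls.
A third lemma shows that no firm's output falls, and a fourth handles firms
that do not cut back on any market. For the other firms, the markets are
split into two classes, and the quantity added in one class is charged
against the quantity withdrawn from the other. A chain of estimates on
fractions then reduces the profit ratio to a single worst market.

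\paragraph{Our Results.}
We prove the same bound under the same assumptions in two steps.
\begin{enumerate}[noitemsep]
\item We look at the smallest among all changes of prices \emph{and} marginal
costs. If it belongs to a market, then nobody sells more on that market, so
its price has not fallen. If it belongs to a firm, then that firm sells no
less anywhere, so its marginal cost has not fallen. This replaces the first
three lemmas.
\item We estimate the difference of the two profits instead of their ratio.
One inequality then covers every market, whichever way the firm's quantity
moves. The fourth lemma, the partition of the markets, the charging argument
and the reduction to a worst market are no longer needed.
\end{enumerate}
The only tools are the first-order conditions, convexity of the costs, and
the inequality $4\alpha\beta\geq-(\alpha-\beta)^2$.

\section{Related Literature}\label{sec:related}

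The closest work is that of \citet{HF16}, whose main result (their
Theorem~4.1) is our Theorem~\ref{thm:main}. Theirs is the only earlier proof
we know of, and we keep several of its ingredients. The conclusion of our
Lemma~\ref{lem:min} also follows from their Lemmas~4.2 and~4.3. They derive
the price estimate~\eqref{eq:price} and the quadratic in~\eqref{eq:quadratic}
for their worst market. Summed over the markets, our
inequality~\eqref{eq:viy} is the variational inequality that they use for an
additive estimate of social welfare (their Lemma~5.1 and Theorem~5.1). That
technique is familiar from bounds on the price of anarchy, see
\citet{CSS04}. Our contribution is the proof of Lemma~\ref{lem:min}, together
with the observation that the additive technique also gives the sharp bound
for a single firm. No result of~\cite{HF16} is assumed below.

Comparing two solutions at the coordinate of extreme change is an old idea.
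It underlies the discrete maximum principle and the textbook proof that gross
substitutes imply a unique Walrasian equilibrium
(cf.~\citet[Section~17.F]{MWG95}). For general results on monotone inverses
under such sign conditions, see \citet{MR73} and \citet{GSV22}. Using the
firms' marginal costs as coordinates is not new either. For instance,
\citet{HM26} use them to compute network Cournot equilibria, and they point
to earlier uses and to the connection with $M$-functions.

Multimarket oligopolies are also closely related to singleton congestion
games, see \citet{HT16}. For the nonatomic version of these games,
\citet{CDS23} show that equilibrium loads can be selected monotonically in
the demands.

\section{The Multimarket Cournot Model}\label{sec:model}

We adopt the model and the notation of~\cite{HF16}.

\paragraph{Class of games $\G$.}
A game $G\in\G$ has a set $N$ of $n$ firms and a finite set $M$ of markets.
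Firm $i$ chooses a quantity $q_{i,m}\geq0$ for each market $m$ in a given set
$M_i\subseteq M$, and $q_{i,m}=0$ for $m\notin M_i$. We write
$q_i=\sum_{m\in M}q_{i,m}$ for the output of firm $i$ and
$q_m=\sum_{i\in N}q_{i,m}$ for the supply on market $m$.

\begin{assumption}\label{ass:price}
Market $m$ has the price function $p_m(q_m)=s_m-r_mq_m$ with $s_m,r_m>0$.
\end{assumption}

\begin{assumption}\label{ass:cost}
Firm $i$ pays $c_i(q_i)$, where $c_i:\R_{\geq0}\to\R$ is convex,
differentiable and nondecreasing, and $c_i(0)=0$.
\end{assumption}

The profit of firm $i$ is $u_i(q)=\sum_{m\in M}p_m(q_m)q_{i,m}-c_i(q_i)$. A
profile $x$ is an \emph{equilibrium} if each firm maximizes its profit given
the quantities of the others. A firm's profit is concave in its own
quantities, so $x$ is an equilibrium if and only if, for all $j\in N$ and
$m\in M_j$,
\begin{equation}\label{eq:foc}
 p_m(x_m)-c_j'(x_j)\leq r_mx_{j,m},
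 \qquad\text{with equality if }x_{j,m}>0.
\end{equation}

\paragraph{Parameter changes.}
A \emph{positive price shock} is a vector $\delta\in\R^M_{\geq0}$. It turns
$G$ into the game $G(\delta)\in\G$ with price functions
$p_m^\delta=p_m+\delta_m$, whose profit functions we denote by $u_i^\delta$.

\paragraph{Objective function.}
Let $x$ be an equilibrium of $G$ and $y$ an equilibrium of
$G(\delta)$.\footnote{Our proof applies to any such pair, so it needs neither
existence nor uniqueness. Uniqueness is Corollary~\ref{cor:unique}. Existence
is standard: quantities above $s_m/r_m$ are dominated, and a game has an
equilibrium if its strategy sets are nonempty compact convex subsets of
Euclidean spaces and its payoffs are continuous and concave in the player's
own strategy~\cite{Rosen65}.} The effect of the shock is measured by
\[
 \gamma^u(G,\delta)=\min_{i\in N}\frac{u_i^\delta(y)}{u_i(x)},
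\]
where a fraction with denominator $0$ and nonnegative numerator counts as $1$.

\section{Maximum Profit Loss of a Single Firm}\label{sec:profit}

\begin{theorem}[\citet{HF16}]\label{thm:main}
Let $G\in\G$ have $n$ firms, let $\delta$ be a positive price shock, and let
$x$ and $y$ be equilibria of $G$ and $G(\delta)$. Then every firm $i$
satisfies
\[
 u_i^\delta(y)\geq\Big(1-\frac{(n-1)^2}{4n^2}\Big)u_i(x)\geq0.
\]
In particular, $\gamma^u(G,\delta)\geq1-\frac{(n-1)^2}{4n^2}\geq\frac34$.
\end{theorem}

We first show that no price and no marginal cost falls, and then compare the
two profits. Denote the changes of prices, marginal costs and quantities by
\[
 a_m=p_m^\delta(y_m)-p_m(x_m),\qquad
 b_j=c_j'(y_j)-c_j'(x_j),\qquad
 d_{j,m}=y_{j,m}-x_{j,m}.
\]
Since prices are affine, every market $m$ satisfies
\begin{equation}\label{eq:market}
 a_m+\sum_{j\in N}r_md_{j,m}=\delta_m\geq0.
\end{equation}
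Next, multiply the conditions~\eqref{eq:foc} for $x$ and for $y$ by $d_{j,m}$.
The condition for $x$ can be strict only if $x_{j,m}=0$, and then
$d_{j,m}\geq0$. The one for $y$ can be strict only if $y_{j,m}=0$, and then
$d_{j,m}\leq0$. Hence
\begin{align}
 \big(p_m(x_m)-c_j'(x_j)\big)d_{j,m}&\leq r_mx_{j,m}d_{j,m},\notag\\
 \big(p_m^\delta(y_m)-c_j'(y_j)\big)d_{j,m}&\geq r_my_{j,m}d_{j,m}.
 \label{eq:viy}
\end{align}
Both lines also hold for $m\notin M_j$, where $d_{j,m}=0$. Subtracting the
first from the second gives, for all $j\in N$ and $m\in M$,
\begin{equation}\label{eq:key}
 r_md_{j,m}^2\leq(a_m-b_j)d_{j,m},
 \qquad\text{and therefore}\qquad
 r_md_{j,m}\leq\max\{0,\,a_m-b_j\}.
\end{equation}

\begin{lemma}\label{lem:min}
All the numbers $a_m$, $m\in M$, and $b_j$, $j\in N$, are nonnegative.
\end{lemma}

\begin{proof}
It suffices to consider their minimum. If it is attained by some $a_m$, then
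\eqref{eq:key} gives $r_md_{j,m}\leq0$ for every firm $j$, so $a_m\geq0$
by~\eqref{eq:market}. Otherwise, it is attained by some $b_j$ with $b_j<a_m$
for all $m$. Then \eqref{eq:key} gives $d_{j,m}\geq0$ for every market $m$,
so $y_j\geq x_j$, and $b_j\geq0$ because $c_j'$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:key} and Lemma~\ref{lem:min}, we have $r_md_{j,m}\leq a_m$ for
all $j$ and $m$. Using this in~\eqref{eq:market} for the $n-1$ firms
$j\neq i$, we obtain on every market
\begin{equation}\label{eq:price}
 a_m\geq-\frac{r_md_{i,m}}{n}.
\end{equation}
Convexity gives $c_i(y_i)-c_i(x_i)\leq c_i'(y_i)\sum_{m\in M}d_{i,m}$. Thus
\begin{align}
 u_i^\delta(y)-u_i(x)
 &\geq\sum_{m\in M}\Big[\big(p_m^\delta(y_m)-c_i'(y_i)\big)d_{i,m}
       +a_mx_{i,m}\Big]\notag\\
 &\geq\sum_{m\in M}r_m\Big(y_{i,m}-\frac{x_{i,m}}{n}\Big)(y_{i,m}-x_{i,m})
 &&\text{by \eqref{eq:viy} and \eqref{eq:price}}\label{eq:quadratic}\\
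 &\geq-\frac{(n-1)^2}{4n^2}\sum_{m\in M}r_mx_{i,m}^2
 &&\text{as }4\alpha\beta\geq-(\alpha-\beta)^2.\notag
\end{align}
Convexity and $c_i(0)=0$ also give $c_i(x_i)\leq c_i'(x_i)x_i$, so
by~\eqref{eq:foc} the last sum satisfies
\[
 0\leq\sum_{m\in M}r_mx_{i,m}^2
 =\sum_{m\in M}\big(p_m(x_m)-c_i'(x_i)\big)x_{i,m}\leq u_i(x).\qedhere
\]
\end{proof}

This completes the proof of the main result. The rest of the section contains
supplements on which the proof does not depend.

\begin{corollary}\label{cor:unique}
A game $G\in\G$ has at most one equilibrium.
\end{corollary}

\begin{proof}
Given equilibria $x$ and $y$, apply Lemma~\ref{lem:min} with $\delta=0$ to
$(x,y)$ and to $(y,x)$. All $a_m$ and $b_j$ vanish, and so do all $d_{j,m}$
by~\eqref{eq:key}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only $r_m\geq0$. The profit
inequality therefore holds for any pair of equilibria even if some prices are
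constant, as in the original example of \citet{Bulow85}. Moreover,
\eqref{eq:price} is needed only for $m\in M_i$, and only firms with access to
$m$ contribute to~\eqref{eq:market}. So $n$ may be replaced by the largest
number of firms with access to any one market in $M_i$.
\end{remark}

\subsection{Lower Bound}

For completeness, we verify that the constant is sharp. The instance is that
of \citet[Proposition~4.1]{HF16}, rescaled and smoothed so that it satisfies
both assumptions.

\begin{proposition}
For every $n\geq2$, the infimum of $\gamma^u(G,\delta)$ over all games
$G\in\G$ with $n$ firms and all positive price shocks equals
$1-\frac{(n-1)^2}{4n^2}$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$, and take two markets with $p_1(z)=1-\varepsilon z$ and
$p_2(z)=1+2n^2(n+1)-z$. Firm $i$ has access to both and has cost
$c_i(z)=z+\frac1{2\varepsilon}(\max\{0,z-2n^2\})^2$. Each firm $j\neq i$ has
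access to market $2$ only and has cost $c_j(z)=z$. The profile $x$ in which
every firm sells $2n^2$ on market $2$ and nothing on market $1$
satisfies~\eqref{eq:foc}, and $u_i(x)=4n^4$. Now put
\[
 y_{i,1}=n^2-n+\varepsilon(n^2-1),\qquad y_{i,2}=n^2+n,\qquad
 y_{j,2}=2n^2+n-1\quad(j\neq i),
\]
and $\delta=(n^2-1+2\varepsilon y_{i,1},\,0)$. Then $c_i'(y_i)=n^2$,
$p_1^\delta(y_1)=n^2+\varepsilon y_{i,1}$ and $p_2^\delta(y_2)=2n^2+n$, so
$y$ satisfies~\eqref{eq:foc} in $G(\delta)$. As $\varepsilon\to0$,
\[
 u_i^\delta(y)\to n^2(n^2-n)+(2n^2+n)(n^2+n)-2n^2=4n^4-n^2(n-1)^2.
\]
Dividing by $4n^4$ gives the bound of Theorem~\ref{thm:main}.
\end{proof}

\subsection{General Convex Cost}

The second case of Lemma~\ref{lem:min} uses that a firm's cost depends only
on its total output. Some step of this kind is unavoidable, because the
theorem fails for general convex functions of the quantity vector. Take
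$p_1(z)=p_2(z)=1-z$ and two firms. Firm $i$ sells only on market $2$, at no
cost, while firm $j$ sells on both markets at cost
$2\max\{q_{j,1},q_{j,2}\}$. It is an equilibrium for $j$ to produce nothing
and for $i$ to sell $1/2$ and earn $1/4$. After the shock $\delta=(3,0)$, the
profile $y_{j,1}=1$, $y_{j,2}=y_{i,2}=1/3$ is an equilibrium. Indeed, $i$
plays its best response, and the profit of $j$ is at most
$(2-q_{j,1})q_{j,1}+(2/3-q_{j,2})q_{j,2}$, with equality at the maximizer
$(1,1/3)$. Firm $i$ now earns $1/9$ and has lost more than half of its profit.

\section{Conclusions}

The bound of \citet{HF16} rests on two facts. First, a positive price shock
lowers no price and no marginal cost, as the smallest of these changes shows.
Consequently, each unit that a firm withdraws from a market raises the price
there by at least $r_m/n$. Second, the first-order conditions turn this price
increase into a lower bound on the change in profit, with one quadratic term
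per market. The constant $(n-1)^2/(4n^2)$ is the maximum of $(t-1/n)(1-t)$,
where $t$ is the fraction of its quantity that the firm keeps on the market.
Summing the inequality of Theorem~\ref{thm:main} over the firms gives the
same guarantee for total profit.

\end{document}
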